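\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\swapnumbers
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{maintheorem}{Theorem}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\EExt}{\mathop{\mathcal{E}xt}\nolimits}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kz}{\mathcal{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Kodaira--Spencer elements on ribbons]
{Kodaira--Spencer elements of sheaves of rigid type on ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a ribbon is deformed to curves with two components, a sheaf of rigid
type and of generalised rank $2r+1$ can acquire rank $r+1$ on either
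component. A theorem of Dr\'ezet compares two deformations of such a sheaf to
first order. The local part of their difference is a section of the normal
bundle of the reduced curve in the ribbon, and there are two cases.

-- If the rank is $r+1$ on the same component, the section is zero.

-- Otherwise its divisor is the limit of the intersection points of the two
components.

We give a short proof. Each of the two extension classes is evaluated on a
local equation of one component, and the value is read off from the rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth irreducible projective curve over $\C$ and $Y$ a
\emph{ribbon} on $C$: we have $Y_{red}=C$, and the ideal sheaf $L$ of $C$ in
$Y$ has square zero and is a line bundle on $C$. Let $E$ be a coherent sheaf
on $Y$, locally isomorphic to $\ko_C\oplus r\ko_Y$ with $r\geq0$. Such a
sheaf is said to be \emph{quasi locally free of rigid type}. The canonical map
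\[\phi:\Ext^1_{\ko_Y}(E,E)\lra H^0(\EExt^1_{\ko_Y}(E,E))\simeq H^0(L^*)\]
(cf.\ lemma \ref{ext}) measures how far an infinitesimal deformation of $E$ is
from being locally trivial. In \cite{dr}, J.-M.~Dr\'ezet relates it to the
deformations of $Y$ to reducible curves, in order to explain why moduli spaces
of sheaves on $Y$ can be non-reduced. The subject of this paper is a simpler
proof of his main theorem.

\emph{Notation:} Fibres and intersections are scheme-theoretic. The germ at
$x$ of a sheaf, a section or an extension class is denoted by the index $x$.

\subsection{Deformations of ribbons and of sheaves}

\subsubsection{Maximal reducible deformations}\label{mrd}
(cf.\ \cite{red}, \cite{dr}) Let $S$ be a smooth connected curve, $P\in S$,
and $\pi:\kc\to S$ a \emph{maximal reducible deformation} of $Y$. Thus $\pi$
is flat, $\pi^{-1}(P)=Y$, and
\begin{enumerate}
\item[--] the variety $\kc$ is reduced, and is the union of two irreducible
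components $\kc_1$, $\kc_2$;
\item[--] each $\kc_i$ is flat over $S$, its fibres $\kc_{i,s}$ are smooth
irreducible projective curves, and $\kc_{i,P}=C$;
\item[--] the curves $\kc_{1,s}$ and $\kc_{2,s}$ are transverse if $s\neq P$.
\end{enumerate}
Let $\kz$ be the closure of $(\kc_1\cap\kc_2)\setminus C$, and $p$ the
multiplicity of $C$ in $\kc_1\cap\kc_2$. We keep the standing assumption $p=1$
of \cite[4.1]{dr} (for $p>1$ see \ref{rem}).

Let $D$ be the divisor cut out on $C$ by $\kz$ in the smooth surface $\kc_1$.
The sections of $L^*$ with divisor $D$ form, together with $0$, a subspace
\[\Delta\ \subset\ H^0(L^*)\]
of dimension at most one. It is known to be a line, and this also follows from
the proof below.

\subsubsection{Kodaira--Spencer elements}\label{ks}
By a \emph{deformation} of $E$ we mean a coherent sheaf $\ke$ on $\kc$, flat
over $S$, with an identification $\ke_{|Y}=E$. Let $t$ be a local parameter of
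$S$ at $P$, viewed as a function near $Y$, and $Y_2$ the infinitesimal
neighbourhood of $Y$ defined by $t^2$. By flatness we have an exact sequence
\[0\lra E\xrightarrow{\ t\ }\ke_{|Y_2}\lra E\lra 0\ .\]
Let $\sigma(\ke)\in\Ext^1_{\ko_{Y_2}}(E,E)$ be its class. For two deformations
$\ke^{[1]}$, $\ke^{[2]}$, the \emph{Kodaira--Spencer element} of
\cite[2.3]{dr} is
\[\omega\ =\ \omega_{\ke^{[1]},\ke^{[2]}}\ =\
\sigma(\ke^{[1]})-\sigma(\ke^{[2]})\ .\]
It is represented by the quotient of
$\ke^{[1]}_{|Y_2}\times_E\ke^{[2]}_{|Y_2}$ by the diagonal copy of $E$. This
quotient is killed by $t$, so $\omega$ belongs to the subspace
$\Ext^1_{\ko_Y}(E,E)$.

We say that $\ke$ has \emph{rank $\rho$ on $\kc_i$} if $\ke_s$ has rank $\rho$
on $\kc_{i,s}\setminus\kz$ for all $s\neq P$ near $P$. Then $\rho$ is the
dimension of the stalk of $\ke$ at the generic point of $\kc_i$, since $\ke$
is free on a neighbourhood of this point, and such a neighbourhood meets all
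but finitely many fibres. The two situations to be compared are the following.

\medskip
\noindent{\bf Case A --} The ranks on $(\kc_1,\kc_2)$ are $(r+1,r)$ for
$\ke^{[1]}$ and $(r,r+1)$ for $\ke^{[2]}$.

\smallskip
\noindent{\bf Case B --} They are $(r+1,r)$ for both sheaves.

\medskip
The result to be proved is \cite[theorem 5.2.1]{dr} (theorem \ref{main}
below):

\begin{maintheorem}[Dr\'ezet]
The section $\phi(\omega)$ is a non-zero generator of $\Delta$ in case A, and
is zero in case B.
\end{maintheorem}

\subsection{Earlier work and method}

The only earlier proof that we know is that of \cite{dr}. It rests on a
structure theorem from \cite{reach}, by which each deformation is locally
isomorphic to $r\ko_\kc\oplus\ko_{\kc_i}$ for some $i$, and on a description
of the local rings of $\kc$ by gluing. The middle term of the difference of
the two extensions is then constructed. It is identified with $\ko_{Y,x}$ if
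$x\notin\kz$ and, by a second computation with generators and relations, with
the maximal ideal of $\ko_{Y,x}$ if $x\in\kz$.

We keep from \cite{dr} the plan of finding the divisor of $\phi(\omega)$
locally, but none of these steps is needed. A self-extension of $E_x$ can be
evaluated on any function vanishing on $C$, and the value is additive in the
extension. So the two terms of $\omega$ can be treated separately, and each is
obtained by comparing coefficients in one linear relation (lemma \ref{key}).
Both cases and all points of $C$ are handled at once.

The evaluation itself is classical. It comes from the isomorphism
$\Ext^1_A(A/J,A/J)\simeq\Hom_A(J,A/J)$, whose right-hand side describes
embedded first order deformations (cf.\ \cite[\S2]{ha}). Dr\'ezet uses maps of
this kind for the ideal of $Y$ in $Y_2$ in \cite[2.3]{dr}, and for the ideal
$L$ in \cite{qlf}. Here it is applied to the ideal of $C$ in $\kc$. The two
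lemmas of section \ref{prel} are also known. For the first see \cite[3.1]{dr},
and \cite{sv} for arbitrary torsion free sheaves; for the second see
\cite[4.1]{dr}. We prove both, so the argument depends on no result of these
papers.

\subsection{Outline of the paper}

In section \ref{prel} we define the evaluation, and give local descriptions of
$\EExt^1_{\ko_Y}(E,E)$ and of $\kz$. Section \ref{kse} contains the
computation for one deformation, followed by the proof of the theorem.

\section{Preliminaries}\label{prel}

We fix a closed point $x\in C$. Let $A=\ko_{\kc,x}$ and $B=A/(t)=\ko_{Y,x}$,
and let $J\subset A$ be the ideal of $C$. We choose a decomposition
\[E_x\ =\ \ko_{C,x}\,e_0\oplus Be_1\oplus\cdots\oplus Be_r\ ,\]
and denote by $\ell:E_x\to\ko_{C,x}$ the coefficient of $e_0$.

\subsection{Self-extensions of sheaves of rigid type}

Let $\xi$ be the class of an extension of $A$-modules
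\[0\lra E_x\lra F\lra E_x\lra0\ ,\]
and $\tilde e_0\in F$ a lift of $e_0$. If $f\in J$ then $fe_0=0$, so
$f\tilde e_0$ lies in the submodule $E_x$. We put
\[\pair{\xi}{f}\ =\ \ell(f\tilde e_0)\ \in\ \ko_{C,x}\ .\]
This does not depend on the lift, because $\ell(JE_x)=0$. It is linear in $f$.
It is additive in $\xi$: in the Baer sum of $F$ and $F'$, the class of
$(\tilde e_0,\tilde e_0')$ lifts $e_0$, and its product with $f$ is
$f\tilde e_0+f\tilde e_0'\in E_x$. If $F$ is a $B$-module, $\pair{\xi}{f}$
depends only on the image of $f$ in $J/(t)=L_x$.

\begin{lemma}\label{ext}
There is an isomorphism $\EExt^1_{\ko_Y}(E,E)\simeq L^*$ given at each point
$x$ by $\xi\mapsto\pair{\xi}{\cdot}$.
\end{lemma}

\begin{proof}
Let $z$ be a generator of $L_x$. The kernel of multiplication by $z$ on $E_x$
is $K=\ko_{C,x}\,e_0\oplus zE_x$. The free resolution
\[\cdots\lra B\xrightarrow{\ z\ }B\xrightarrow{\ (z,0,\dots,0)\ }B^{r+1}
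\lra E_x\lra0\]
identifies $\Ext^1_B(E_x,E_x)$ with $K/zE_x$, by sending $\xi$ to the class of
$z\tilde e_0$. Since $\ell$ identifies $K/zE_x$ with $\ko_{C,x}$, the map
$\xi\mapsto\pair{\xi}{\cdot}$ is an isomorphism onto $L_x^*$.

This map does not depend on the decomposition of $E_x$. Indeed, lifting to $F$
and multiplying by $z$ defines an endomorphism of the free rank one
$\ko_{C,x}$-module $K/zE_x$, and $\pair{\xi}{z}$ is the scalar by which it
acts. The same construction applies on every small enough affine open subset
of $Y$ and commutes with restriction, so the local isomorphisms glue.
\end{proof}

As $H^0(\ko_C)=\C$, two isomorphisms $\EExt^1_{\ko_Y}(E,E)\simeq L^*$ differ
by a non-zero constant. We may therefore use this one to prove the theorem.

\subsection{The equation of a component}

\begin{lemma}\label{eq}
The ideal $I\subset A$ of $\kc_2$ is generated by one element $z$, whose image
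in $B$ generates $L_x$. We have $z_{|\kc_1}=t^p\lambda$, where $\lambda$ is an
equation of $\kz$ in $\kc_1$ at $x$.
\end{lemma}

\begin{proof}
Since $\kc_2\cap Y=C$, the image of $I$ in $B$ is $L_x$. Since $t$ is not a
zero divisor in $A/I$, we have $I\cap tA=tI$. Hence $I/tI\simeq L_x$, and
Nakayama's lemma gives the first assertion.

Near $x$, the scheme $\kc_1\cap\kc_2$ is thus the divisor of $z$ on the smooth
surface $\kc_1$. By transversality it cuts out finite reduced schemes on the
fibres over $s\neq P$, so its components other than $C$ have multiplicity one.
This divisor is therefore $pC+\kz$, and $t$ is an equation of $C$ in $\kc_1$.
\end{proof}

\section{Kodaira--Spencer elements}\label{kse}

\subsection{The class of one deformation}

Since $t$ is an equation of $C$ in $\kc_i$, the restriction to $\kc_i$ of any
element of $J$ is divisible by $t$.

\begin{lemma}\label{key}
Let $\ke$ be a deformation of $E$ of rank $r+1$ on $\kc_i$. Then for every
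$f\in J$ we have
\[\pair{\sigma(\ke)_x}{f}\ =\ \big(f_{|\kc_i}/t\big)_{|C}\ .\]
\end{lemma}

\begin{proof}
Lift $e_0,\dots,e_r$ to $u_0,\dots,u_r\in\ke_x$. These elements generate
$\ke_x$, by Nakayama's lemma. Since $fe_0=0$, we can write
\begin{equation}\label{rel}
fu_0\ =\ t(a_0u_0+\cdots+a_ru_r)\ ,\qquad a_j\in A\ ,
\end{equation}
and by definition
$\pair{\sigma(\ke)_x}{f}=\ell(a_0e_0+\cdots+a_re_r)=a_{0|C}$.

At the generic point of $\kc_i$ the $u_j$ are $r+1$ generators of a vector
space of dimension $r+1$, so they form a basis. Comparing the coefficients of
$u_0$ in \eqref{rel}, we get $f=ta_0$ on $\kc_i$.
\end{proof}

\subsection{Proof of the main result}

Let $\ke^{[1]}$, $\ke^{[2]}$ and $\omega$ be as in \ref{ks}.

\begin{theorem}\label{main}
{\bf 1 --} In case A, the section $\phi(\omega)$ of $L^*$ is non-zero and has
divisor $D$. Hence it generates $\Delta$.

{\bf 2 --} In case B, the section $\phi(\omega)$ is zero.
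\end{theorem}

\begin{proof}
Let $x\in C$, and let $z$, $\lambda$ be given by lemma \ref{eq}, so that
$z_{|\kc_1}=t\lambda$ and $z_{|\kc_2}=0$. By lemma \ref{ext}, the value of
$\phi(\omega)_x\in L_x^*$ on the generator $z_{|Y}$ of $L_x$ is
$\pair{\omega_x}{z}$. By additivity and lemma \ref{key},
\[\pair{\omega_x}{z}\ =\
\pair{\sigma(\ke^{[1]})_x}{z}-\pair{\sigma(\ke^{[2]})_x}{z}\ =\
\begin{cases}
\lambda_{|C}-0&\text{in case A,}\\
\lambda_{|C}-\lambda_{|C}&\text{in case B.}
\end{cases}\]
Since $\lambda_{|C}$ is an equation of $D$ at $x$, both assertions follow.
\end{proof}

\subsubsection{Remarks}\label{rem}
{\bf 1 --} In \cite[5.2]{dr} it is supposed that $r>0$ and that the sheaves
$\ke^{[i]}_s$ are torsion free and linked, and the computation at the points
of $\kz\cap C$ is made for $D$ reduced. None of these conditions was used
here.

{\bf 2 --} For arbitrary $p$ the same proof applies, with $t^{p-1}\lambda$ in
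place of $\lambda$. So if $p>1$ we have $\phi(\omega)=0$ in both cases.

{\bf 3 --} The map $f\mapsto(f_{|\kc_i}/t)_{|C}$ is the normal vector field to
$C$ in $\kc$ given by the family $(\kc_{i,s})$. Thus in case A, $\phi(\omega)$
is the difference of the velocities with which the two components move away
from $C$.

\begin{thebibliography}{9}

\bibitem{red} Dr\'ezet, J.-M. \emph{Reducible deformations and smoothing of
primitive multiple curves.} arXiv:1409.4175.

\bibitem{reach} Dr\'ezet, J.-M. \emph{Reachable sheaves on ribbons and
deformations of moduli spaces of sheaves.} arXiv:1602.06386.

\bibitem{dr} Dr\'ezet, J.-M. \emph{Non-reduced moduli spaces of sheaves on
multiple curves.} arXiv:1705.10634.

\bibitem{qlf} Dr\'ezet, J.-M. \emph{Quasi locally free sheaves on primitive
double schemes.} arXiv:2610.35033.

\bibitem{ha} Hartshorne, R. \emph{Deformation theory.} Graduate Texts in
Mathematics 257, Springer (2010).

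\bibitem{sv} Savarese, M., Viviani, F. \emph{Moduli of sheaves on ribbons.}
arXiv:2502.01412.

\end{thebibliography}

\end{document}
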